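\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathsf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\lmax}{\lambda_{\max}}

\title{A Matching-Polytope Algorithm with the Optimal Product-State Ratio
for Positive 2-Local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

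\begin{document}
\maketitle

\begin{abstract}
Let $H=\sum_e h_e$ be a Hamiltonian on $n$ qubits whose terms are positive
semidefinite and act on two qubits each. Gharibian and Kempe proved that some
product state $\tau$ satisfies $\tr(H\tau)\ge\frac12\lmax(H)$, and the constant
is best possible. Parekh and Thompson made this algorithmic for terms without
$1$-local parts; for arbitrary terms the best proved ratio was $0.387$. We give
a randomized polynomial-time algorithm that returns a product state with
\[
\E\tr(H\tau)\ge\tfrac12\lmax(H)
\]
for every such $H$. We also show that tensor products of one- and two-qubit
states achieve the ratio $0.545$ in polynomial time. The proofs bound
entanglement on stars and on odd vertex sets, and then use Edmonds' theorem to
turn these bounds into a random matching.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite simple graph with a qubit at each vertex. A
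\emph{positive $2$-local Hamiltonian} on $G$ is an operator
\[
H=\sum_{e\in E}h_e,
\]
where $h_e\succeq0$ acts on the two qubits of $e$. Terms on the same pair are
added together, and a positive term on one qubit is regarded as a term on a pair
containing it. We write $\lmax(H)$ for the largest eigenvalue of $H$. The
\emph{energy} of a state $\tau$ is $\tr(H\tau)$, and a \emph{product state} is a
tensor product of one-qubit states. An \emph{$\alpha$-approximation} is a
randomized classical polynomial-time algorithm that describes a state of
expected energy at least $\alpha\lmax(H)$. As usual for algorithms based on
semidefinite programming, we state ratios for exact arithmetic and suppress the
arbitrarily small error made in solving the convex program.

Approximating $\lmax(H)$ is the quantum analogue of the Boolean Max $2$-CSP
problem. A random product state has ratio $1/4$. Gharibian and Kempe \cite{GK}
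proved that every positive $k$-local Hamiltonian on qubits has a product state
of energy at least $2^{1-k}\lmax(H)$. Their construction starts from a top
eigenvector, so it is not efficient. They gave algorithms for dense instances;
see also Brand\~ao and Harrow \cite{BH}. For general instances with $k=2$,
Hallgren, Lee, and Parekh \cite{HLP} obtained the ratio $0.328$, and Parekh and
Thompson \cite{PT20} raised it to $0.387$. To our knowledge this is the best
proved ratio, even when entangled outputs are allowed.

More is known when the Pauli expansions of the terms have no $1$-local parts.
The main example is Quantum Max Cut, where each $h_e$ is a multiple of the
singlet projection. For this problem Gharibian and Parekh \cite{GP} reached
$0.498$ with product states, and Parekh and Thompson \cite{PT22} reached the
optimal $1/2$. The latter result extends to all positive terms without $1$-local
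parts, with a numerically verified analysis. Algorithms that entangle the edges
of a matching do better in this setting \cite{AGM,LP,JKKSW,APS,BBKL}. However,
the restriction excludes every rank-one term that is not maximally entangled,
and in particular the classical problems Max $2$-AND and Max Dicut. Parekh and
Thompson \cite[Section~1]{PT22} asked whether the ratio $2^{1-k}$ can be
achieved by product states for all positive $k$-local Hamiltonians. The first
case of their question is the following.

\begin{problem}[\textup{\cite{GK,PT22}}]\label{prob:main}
Is there a $\frac12$-approximation by product states for all positive $2$-local
Hamiltonians on qubits?
\end{problem}

Our first result answers this question. We do not treat $k\ge3$.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given a positive $2$-local
Hamiltonian $H$ on qubits, returns a pure product state $\tau$ with
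\[
\E\tr(H\tau)\ge\tfrac12\lmax(H).
\]
No larger constant is possible for product states.
\end{theorem}

The plan of the proof comes from the work of Huang and Qin \cite{HQ} on a
conjecture of Lew \cite{Lew} about Laplacian eigenvalue sums. Following Lew,
they use Edmonds' odd set covers to reduce a spectral excess to its values on
stars and on odd packets, that is, on subgraphs of odd order. They then absorb
the one estimate that falls short into the slack of another. Here the excess is
that of a sum of projections onto maximally entangled states, and we use the
polyhedral form of Edmonds' theorem. The star and packet estimates place the
entanglement of every state in the matching polytope, and we add this constraint
to a semidefinite relaxation.

We round the relaxation by mixing two procedures. One is the Gaussian rounding of
\cite{PT20}, which descends from \cite{BOV,GP}. The other correlates the two
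ends of each edge of a random matching. We bias the second procedure so that the
mixture has exactly half the Bloch vectors of the relaxation, as in Trevisan's
rounding for Max $2$-AND \cite{Trevisan}. All $1$-local terms then cancel from
the analysis. The bias causes a loss on weakly entangled edges, which the
Gaussian rounding absorbs. The Gaussian estimate falls short on strongly
entangled edges, and we absorb this by matching them more often. Matchings were
used for strongly entangled edges in \cite{PT22}, and the matching polytope was
used for Quantum Max Cut in \cite{LP,APS}.

The same relaxation also goes past the limit of product states.

\begin{theorem}\label{thm:pairs}
There is a randomized polynomial-time algorithm that, given a positive $2$-local
Hamiltonian $H$ on qubits, returns a tensor product $\tau$ of one- and two-qubit
states with
\[
\E\tr(H\tau)\ge0.545\,\lmax(H).
\]
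\end{theorem}

For this theorem we replace the correlated product state on a matched pair by an
entangled state with prescribed marginals. We do not claim that $0.545$ is
optimal. All numerical inequalities in both proofs can be checked by hand.

Section~\ref{sec:prelim} contains background on matchings, two-qubit states and
Gaussian vectors. Section~\ref{sec:reduction} proves the star and packet
estimates and reduces the theorems to inequalities on single edges.
Section~\ref{sec:absorption} analyzes the two rounding procedures, and
Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:pairs}.

\section{Preliminaries}\label{sec:prelim}

For real $x$, put $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. We write $|\cdot|$
for the Euclidean norm and $\langle A,B\rangle=\tr(A^\T B)$ for real matrices.
The \emph{matching polytope} $P(G)\subseteq\R^E$ is the convex hull of the
incidence vectors of the matchings of $G$.

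\begin{lemma}[{\upshape\cite{Edmonds}}]\label{lem:edmonds}
A nonnegative vector $z\in\R^E$ lies in $P(G)$ if and only if
\[
\sum_{e\ni v}z_e\le1\quad(v\in V),
\qquad
\sum_{e\subseteq S}z_e\le\frac{|S|-1}{2}\quad(S\subseteq V,\ |S|\text{ odd}).
\]
\end{lemma}

\begin{lemma}[{\upshape\cite{PR,GLS}}]\label{lem:algorithms}
Given a nonnegative $z\in\R^E$, one can in polynomial time either find an
inequality of Lemma~\ref{lem:edmonds} that $z$ violates, or write $z$ as a convex
combination of matchings. In the second case one can sample a matching $M$ with
$\Pr[e\in M]=z_e$ for all $e$.
\end{lemma}

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. Every two-qubit
state has the form
\[
\rho(b,b',T)=\frac14\Bigl(I+(b\cdot\sigma)\otimes I+I\otimes(b'\cdot\sigma)
+\sum_{a,c=1}^3T_{ac}\,\sigma_a\otimes\sigma_c\Bigr),
\]
where $b,b'\in\R^3$ are its \emph{Bloch vectors} and $T\in\R^{3\times3}$ is its
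\emph{correlation matrix}. A product state has $T=bb'^\T$. We have
\begin{equation}\label{eq:pairing}
\tr\bigl(\rho(c,c',J)\rho(b,b',T)\bigr)
=\tfrac14\bigl(1+c\cdot b+c'\cdot b'+\langle J,T\rangle\bigr).
\end{equation}
Define
\[
\cO=\{O\in O(3):\det O=-1\},\qquad
\cN=\{mm'^\T:m,m'\in\R^3,\ |m|=|m'|=1\}.
\]
The operator $\rho(0,0,-I)$ is the singlet projection, and one-qubit unitaries
act on Bloch vectors by arbitrary rotations. Hence $\Pi_O=\rho(0,0,O)$ is the
projection onto a maximally entangled state for every $O\in\cO$. By
\eqref{eq:pairing}, every correlation matrix $T$ satisfies
\begin{equation}\label{eq:tetra}
\langle O,T\rangle\ge-1\qquad(O\in\cO).
\end{equation}
This description of two-qubit correlations goes back to \cite{Horodecki}.

If $N=mm'^\T\in\cN$ and $O\in\cO$ satisfy $\langle N,O\rangle=1$, then $Om'=m$,
and so
\begin{equation}\label{eq:flip}
2N-O=(2mm^\T-I)O\in\cO.
\end{equation}
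Such an $O$ exists for every $N$. Thus every element of $\cN$ is the midpoint of
two elements of $\cO$.

\begin{lemma}\label{lem:decomposition}
The correlation matrix $J$ of a two-qubit state is a convex combination
\[
J=\theta O+\sum_a\mu_aN_a,\qquad O\in\cO,\quad N_a\in\cN,
\]
with the following property. If $\theta>0$, then $|Jy|\ge\theta|y|$ for all
$y\in\R^3$, and $\langle N_a,O\rangle=1$ for all $a$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $J=s_1N_1+s_2N_2+s_3N_3$, with
$s_1\ge s_2\ge s_3\ge0$, and put $s=s_1+s_2+s_3$. If $s\le1$, set $\theta=0$ and
add weight $(1-s)/2$ to each of $N_1$ and $-N_1$.

Suppose that $s>1$. The matrix $O=N_1+N_2+N_3$ is orthogonal and
$\langle-O,J\rangle<-1$. By \eqref{eq:tetra}, $-O\notin\cO$, so $O\in\cO$.
Applying \eqref{eq:tetra} to $2N_3-O$ gives $s_1+s_2-s_3\le1$. Therefore
$\theta=(s-1)/2$ is at most $s_3$. The numbers $\mu_a=s_a-\theta$ are
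nonnegative, and $\theta+\sum_a\mu_a=s-2\theta=1$.
\end{proof}

\begin{lemma}\label{lem:bloch}
Let $\rho(b,b',T)$ be a state, let $N\in\cO\cup\cN$, and put
$x=\frac12(\langle N,T\rangle-1)$. Then $-1\le x\le1$ and
\[
b^\T Nb'\ge-\tfrac14(1-x)^2 .
\]
If $N\in\cO$, then $|b-Nb'|\le1-x$. If $N\in\cN$, then $x\le0$.
\end{lemma}

\begin{proof}
Let $N\in\cO$, so that $x=2\tr(\Pi_N\rho)-1\in[-1,1]$. After a unitary on the
second qubit we may assume $N=-I$. For a unit vector $m$, the operator
$(m\cdot\sigma)\otimes I+I\otimes(m\cdot\sigma)$ has norm $2$ and annihilates
the singlet, so it is at most $2(I-\Pi_N)$. Taking expectations gives
$m\cdot(b+b')\le1-x$. Hence $|b-Nb'|\le1-x$, and
$b^\T Nb'\ge-\frac14|b-Nb'|^2$ gives the remaining claim.

Let $N=mm'^\T$. The operators $A=(m\cdot\sigma)\otimes I$ and
$B=I\otimes(m'\cdot\sigma)$ are commuting Hermitian involutions, and
$\tr(AB\rho)=1+2x$. Thus $-1\le x\le0$. Since $\pm(A-B)\preceq I-AB$, we get
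$|m\cdot b-m'\cdot b'|\le-2x\le1-x$. Now use
$(m\cdot b)(m'\cdot b')\ge-\frac14(m\cdot b-m'\cdot b')^2$.
\end{proof}

For a square-integrable function $f$ of a standard Gaussian vector in $\R^3$,
let $\widehat f(\gamma)$, $\gamma\in\mathbb Z_{\ge0}^3$, be its coefficients in
the orthonormal Hermite basis. The following facts are standard.

\begin{lemma}[{\upshape see \cite[Chapter~11]{ODonnell}}]\label{lem:hermite}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\xi,\xi'$ are jointly Gaussian standard variables with correlation
$r$, then $\E[\sgn\xi\sgn\xi']=\frac2\pi\arcsin r$.
\item If $g,g'$ are jointly Gaussian standard vectors with
$\E gg'^\T=\diag(t_1,t_2,t_3)$, then
$\E f(g)f(g')=\sum_\gamma\widehat f(\gamma)^2t^\gamma$, where
$t^\gamma=t_1^{\gamma_1}t_2^{\gamma_2}t_3^{\gamma_3}$.
\item If the weak derivative $\partial_cf$ is square-integrable, then
$\sum_\gamma\gamma_c\widehat f(\gamma)^2=\E(\partial_cf(g))^2$.
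\end{enumerate}
\end{lemma}

\section{Star and Packet Estimates and the Reduction Theorem}\label{sec:reduction}

Fix, for each $e\in E$, a projection $\Pi_e$ onto a maximally entangled state of
the two qubits of $e$. These states may be chosen independently of one another.
For $F\subseteq E$, define the excess
\[
\eps(F)=\lmax\Bigl(2\sum_{e\in F}\Pi_e\Bigr)-|F|,
\qquad \eps(\emptyset)=0.
\]
The next lemma is known for stars and triangles \cite{JKKSW}. Its proof adapts
the induction that Bakshi, Basu, Kothari, and Li \cite{BBKL} used for token
graphs.

\begin{lemma}\label{lem:packet}
If $F$ is a star, then $\eps(F)\le1$. If all edges of $F$ lie in a set of $2q+1$
vertices, then $\eps(F)\le q$.
\end{lemma}

\begin{proof}
We show that every nonempty $F$ contains an edge $e$ such that
\begin{equation}\label{eq:step}
\eps(F)\le1+\eps(F'),\qquad F'=\{f\in F:f\cap e=\emptyset\}.
\end{equation}
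For a star, $F'$ is empty. For a packet, $F'$ lies in a set of $2q-1$ vertices.
So both claims follow from \eqref{eq:step}, the second by induction on $q$.

Suppose that $e$ and $f$ share exactly one vertex. The one-qubit marginals of
$\Pi_e$ and $\Pi_f$ are $I/2$, so $\Pi_e\Pi_f\Pi_e=\frac14\Pi_e$. Hence
$\|\Pi_e\Pi_f\|=\frac12$.

Let $\xi$ be an eigenvector of $2\sum_{f\in F}\Pi_f$ for its largest eigenvalue
$\lambda>0$. Choose $e\in F$ maximizing $\|\Pi_e\xi\|$; this maximum is positive.
The operator $K=2\sum_{f\in F'}\Pi_f$ commutes with $\Pi_e$, and therefore
\[
\lambda\,\Pi_e\xi=2\,\Pi_e\xi+K\Pi_e\xi
+2\sum_{f\in F,\ |f\cap e|=1}(\Pi_e\Pi_f)\Pi_f\xi .
\]
The last sum has $|F|-|F'|-1$ terms, each of norm at most $\frac12\|\Pi_e\xi\|$.
Also $\|K\|=\eps(F')+|F'|$. Taking norms gives
$\lambda\le2+\eps(F')+|F'|+(|F|-|F'|-1)$, which is \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:monogamy}
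Let $\rho$ be any state of the qubits in $V$, and put $x_e=2\tr(\Pi_e\rho)-1$.
Then $(x_e^+)_{e\in E}\in P(G)$.
\end{lemma}

\begin{proof}
We have $\sum_{e\in F}x_e\le\eps(F)$ for every $F\subseteq E$. Take for $F$ the
edges with $x_e>0$ that meet a given vertex, or those that lie in a given odd
set. Lemma~\ref{lem:packet} then gives all the inequalities of
Lemma~\ref{lem:edmonds}.
\end{proof}

For singlet projections, this matching bound was conjectured by Apte, Parekh,
and Sud \cite{APS} and follows from \cite{BBKL}. We need it for arbitrary
$\Pi_e$.

We shall match strongly entangled edges with probability larger than $x_e$. The
next lemma makes room for this by lowering the probabilities of the other edges.
Put
\[
\phi(x)=\min\Bigl\{1,\bigl(\tfrac74x-\tfrac38\bigr)^+\Bigr\}.
\]
Thus $\phi(x)=0$ for $x\le\frac3{14}$ and $\phi(x)=1$ for $x\ge\frac{11}{14}$.

\begin{lemma}\label{lem:boost}
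If $z\in P(G)$, then $(\phi(z_e))_{e\in E}\in P(G)$.
\end{lemma}

\begin{proof}
Let $F=\{e:\phi(z_e)>0\}$, so that $\phi(z_e)\le\frac74z_e-\frac38$ on $F$. We
verify the conditions of Lemma~\ref{lem:edmonds}. At a vertex that meets at most
one edge of $F$, the star condition is clear. At a vertex that meets at least
two, the sum is at most $\frac74-2\cdot\frac38=1$.

Let $S$ be an odd set, and consider the components of the graph on $S$ formed by
the edges of $F$ inside $S$. A component with $2q+1$ vertices has at least $2q$
edges, so it contributes at most $\frac74q-\frac38\cdot2q=q$. A component of even
order contributes at most half its order, by the star conditions. At least one
component has odd order, so the total is at most $(|S|-1)/2$.
\end{proof}

We now define the relaxation. Order the ends of each edge, discard the zero
terms of $H$, and write
\[
h_e=w_e\,\rho(c_e,c'_e,J_e),\qquad w_e=\tr h_e>0,
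\qquad J_e=\theta_eO_e+\sum_a\mu_{e,a}N_{e,a},
\]
where the decomposition of $J_e$ is given by Lemma~\ref{lem:decomposition}. The
variables are vectors $b_i\in\R^3$ for $i\in V$ and matrices
$T_{ij}=T_{ji}^\T\in\R^{3\times3}$ for $i\ne j$. For $e=ij$ put
\[
\rho_e=\rho(b_i,b_j,T_{ij}),\qquad
x_e(N)=\tfrac12\bigl(\langle N,T_{ij}\rangle-1\bigr),\qquad
z_e=\begin{cases}x_e(O_e)^+,&\theta_e>0,\\0,&\theta_e=0.\end{cases}
\]
We maximize $\sum_e\tr(h_e\rho_e)$ subject to the following constraints.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item The symmetric block matrix $\Sigma$, indexed by $\{0\}\cup V$, with
$\Sigma_{00}=1$, $\Sigma_{i0}=b_i$, $\Sigma_{ii}=I_3$ and $\Sigma_{ij}=T_{ij}$,
is positive semidefinite.
\item $\rho_e\succeq0$ for every $e\in E$.
\item $z\in P(G)$.
\end{enumerate}
Condition (R3) says that $\sum_{e\in F}x_e(O_e)$ obeys the bound of
Lemma~\ref{lem:edmonds} whenever $F$ is a set of edges with $\theta_e>0$ inside
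a star or an odd set. These are linear inequalities, and
Lemma~\ref{lem:algorithms} finds a violated one if it exists. The feasible
region is therefore convex and has a polynomial-time separation oracle. It is
bounded and contains a ball of inverse-polynomial radius around the origin, so
the ellipsoid method \cite{GLS} solves the program in polynomial time.

Fix an optimal solution for the rest of the paper. For $f:[-1,1]\to\R$, define
the weighted average
\[
A_e(f)=\theta_ef\bigl(x_e(O_e)\bigr)+\sum_a\mu_{e,a}f\bigl(x_e(N_{e,a})\bigr).
\]

\begin{theorem}\label{thm:reduction}
Let $\alpha>0$, and let $\tau$ be a random state. Denote the Bloch vectors and
correlation matrices of $\E\tau$ by $\bar b_i$ and $\bar T_{ij}$. Suppose that
$\bar b_i=\alpha b_i$ for all $i$, and that
$\langle J_e,\bar T_{ij}\rangle\ge A_e(f)$ for all $e=ij$, where
\[
f(x)\ge2\alpha-1+2\alpha x\qquad(-1\le x\le1).
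\]
Then $\E\tr(H\tau)\ge\alpha\lmax(H)$.
\end{theorem}

\begin{proof}
The Bloch vectors and correlation matrices of a unit top eigenvector $\xi$ of
$H$ are feasible. Indeed, $\Sigma$ is then the real part of the Gram matrix of
$\xi$ and its images under the one-qubit Pauli operators. Condition (R2) is
clear, and (R3) follows from Lemma~\ref{lem:monogamy} with $\Pi_e=\Pi_{O_e}$.
So our optimal solution satisfies $\sum_e\tr(h_e\rho_e)\ge\lmax(H)$.

Since $x_e(\cdot)$ is affine,
\[
A_e(f)\ge2\alpha-1+2\alpha\,x_e(J_e)=\alpha-1+\alpha\langle J_e,T_{ij}\rangle.
\]
When we apply \eqref{eq:pairing} to the difference below, the $1$-local terms
cancel, and
\[
\E\tr(h_e\tau)-\alpha\tr(h_e\rho_e)
=\frac{w_e}4\Bigl(1-\alpha+\langle J_e,\bar T_{ij}\rangle
-\alpha\langle J_e,T_{ij}\rangle\Bigr)\ge0 .
\]
Summing over $e$ finishes the proof.
\end{proof}

\section{Gaussian Rounding and Matching Absorption}\label{sec:absorption}

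By (R1) there is a centered Gaussian family $g_0\in\R$, $g_i\in\R^3$
($i\in V$) with covariance matrix $\Sigma$. The \emph{Gaussian rounding} returns
the pure product state with Bloch vectors
\[
u_i=\sgn(g_0)\,\frac{g_i}{|g_i|}.
\]
The constant that governs it is $\kappa=8/(3\pi)>0.848$.

\begin{lemma}\label{lem:mean}
There is an $O(3)$-equivariant map $\Psi$ on the closed unit ball of $\R^3$ such
that $\E u_i=\Psi(b_i)$. It has the form $\Psi(b)=\psi(|b|)\,b/|b|$ for $b\ne0$,
where
\[
\frac\kappa2\le\frac{\psi(r)}r\le\frac12,\qquad
\frac\kappa2\le\psi'(r)\le1\qquad(0<r\le1).
\]
\end{lemma}

\begin{proof}
Let $v$ be uniform on the unit sphere. Each coordinate of $v$ is uniform on
$[-1,1]$, so $g/|g|=2\,\E_v[\sgn(v\cdot g)\,v]$ for $g\ne0$. By
Lemma~\ref{lem:hermite}(i),
$\E u_i=\frac4\pi\E_v[v\arcsin(v\cdot b_i)]$. This has the stated form, with
\[
\psi(r)=\frac4\pi\int_0^1s\arcsin(rs)\,ds,\qquad
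\psi'(r)=\frac4\pi\int_0^1\frac{s^2\,ds}{\sqrt{1-r^2s^2}} .
\]
The derivative increases from $\psi'(0)=\kappa/2$ to $\psi'(1)=1$. Thus $\psi$
is convex. As $\psi(0)=0$ and $\psi(1)=1/2$, the bounds on $\psi(r)/r$ follow.
\end{proof}

Hermite expansions were used to study this rounding in \cite{PT20}. We need only
two affine lower bounds. Put
\[
\Gamma(x)=\max\Bigl\{0.232+0.616\,x,\ \frac{4x-1}3\Bigr\}.
\]

\begin{lemma}\label{lem:gauss}
The Gaussian rounding satisfies $\E[u_i^\T J_eu_j]\ge A_e(\Gamma)$ for every
edge $e=ij$.
\end{lemma}

\begin{proof}
The sign of $g_0$ cancels in $u_i^\T J_eu_j$. Write $g=g_i$, $g'=g_j$,
$u=g/|g|$, $u'=g'/|g'|$ and $T=T_{ij}$. We prove that, for $O\in\cO$ and
$x=\frac12(\langle O,T\rangle-1)$,
\begin{equation}\label{eq:two-lines}
\E[u^\T Ou']\ge\frac{\kappa(1+2x)-(1-\kappa)(1-x)}3,
\qquad
\E[u^\T Ou']\ge\frac{4x-1}3 .
\end{equation}
The first bound increases with $\kappa$ and equals $0.232+0.616x$ at
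$\kappa=0.848$. Both inequalities are affine in $O$, so they extend to $\cN$ by
\eqref{eq:flip}. The lemma then follows by averaging over the decomposition of
$J_e$.

Rotating $g$ and $g'$ by suitable elements of $SO(3)$, we may assume that $T$ is
diagonal; property \eqref{eq:tetra} is preserved. Changing the sign of the same
coordinate of $g$ and $g'$ does not change their joint law, so $\E uu'^\T$ is
diagonal too. Hence \eqref{eq:two-lines} involves only the diagonal part of $O$.
This part equals
\[
\sum_D\tfrac14\bigl(1+\langle D,O\rangle\bigr)D,
\]
where $D$ runs over the four diagonal matrices in $\cO$. The coefficients sum to
$1$, and they are nonnegative by \eqref{eq:tetra}, because $O$ is the
correlation matrix of $\Pi_O$. So we may assume that $O$ is diagonal.

Replace $g'$ by $Og'$. We must now bound $\E[u\cdot u']$, where
$\E gg'^\T=\diag(t_1,t_2,t_3)$ and $t_1+t_2+t_3=1+2x$. By \eqref{eq:tetra}, $t$
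lies in the tetrahedron with vertices
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).
\]
Let $f_a(g)=g_{(a)}/|g|$, where $g_{(a)}$ is the $a$-th coordinate of $g$. By
Lemma~\ref{lem:hermite}(ii),
\begin{equation}\label{eq:mehler}
\E[u\cdot u']=\sum_{a=1}^3\sum_\gamma\widehat f_a(\gamma)^2t^\gamma,
\qquad
\sum_\gamma\widehat f_a(\gamma)^2=\frac13 .
\end{equation}

The coefficient $\widehat f_a(\gamma)$ vanishes unless $\gamma_a$ is odd and the
other two entries are even. For such $\gamma$ we have $t^\gamma\ge-t_a^-$. The
linear coefficient of $f_a$ is $\frac13\E|g|=\frac23\sqrt{2/\pi}$, and its
square is $\kappa/3$. Therefore
\[
\E[u\cdot u']\ge\frac\kappa3\sum_at_a-\frac{1-\kappa}3\sum_at_a^- .
\]
The convex function $\sum_at_a^-$ agrees with the affine function
$\frac12(3-\sum_at_a)=1-x$ at the four vertices. It is thus at most $1-x$ on the
tetrahedron, which proves the first inequality of \eqref{eq:two-lines}.

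For $s,s'\in[-1,1]$ we have $1-ss'\le(1-s)+(1-s')$. By induction,
$t^\gamma\ge1-\sum_c\gamma_c(1-t_c)$. The map $g\mapsto g/|g|$ has
square-integrable weak derivatives in dimension three, with
$\sum_a(\partial_cf_a)^2=(1-u_c^2)/|g|^2$. Since $u$ and $|g|$ are independent
and $\E|g|^{-2}=1$, Lemma~\ref{lem:hermite}(iii) gives
$\sum_a\sum_\gamma\gamma_c\widehat f_a(\gamma)^2=\frac23$. Now \eqref{eq:mehler}
yields
\[
\E[u\cdot u']\ge1-\tfrac23\sum_c(1-t_c)=\frac{4x-1}3 .\qedhere
\]
\end{proof}

We shall use the Gaussian rounding with probability $2/3$. To make the mean
Bloch vectors equal to $b_i/2$, the other procedure must have means
\[
\beta_i=\beta(b_i),\qquad\text{where}\quad \beta(b)=\tfrac32b-2\Psi(b).
\]
By Lemma~\ref{lem:mean}, the Jacobian of $\beta$ at $b\neq0$ is symmetric, with
eigenvalues $\frac32-2\psi'(|b|)$ and $\frac32-2\psi(|b|)/|b|$. These lie in
$[-\frac12,\frac32-\kappa]$ and $[\frac12,\frac32-\kappa]$, respectively, and
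$\frac32-\kappa<\frac23$. Hence
\begin{equation}\label{eq:beta}
\beta\text{ is $\tfrac23$-Lipschitz and $O(3)$-equivariant,}
\qquad \beta_i=\ell_ib_i\ \text{ with }\ \tfrac12\le\ell_i\le\tfrac23 .
\end{equation}
Put
\[
\Lambda(x)=\phi(x)-(1-x)^2\Bigl(\frac19+\frac{13}{45}\phi(x)\Bigr).
\]

\begin{lemma}\label{lem:matching}
One can sample in polynomial time unit vectors $u'_i$ $(i\in V)$ such that
$\E u'_i=\beta_i$ for all $i$, and $\E[u_i'^\T J_eu'_j]\ge A_e(\Lambda)$ for all
edges $e=ij$.
\end{lemma}

\begin{proof}
By (R3) and Lemmas~\ref{lem:algorithms} and~\ref{lem:boost}, we can sample a
matching $M$ with $\Pr[e\in M]=\phi(z_e)$. Each $e=ij\in M$ has $\theta_e>0$.
For such an edge, choose a unit vector $m_j$ orthogonal to both $\beta_j$ and
$J_e^\T\beta_i$, and put $m_i=J_em_j/|J_em_j|$. Then $m_i\perp\beta_i$, and
$m_i^\T J_em_j\ge\theta_e$ by Lemma~\ref{lem:decomposition}. For an unmatched
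vertex $i$, choose any unit vector $m_i\perp\beta_i$. Set
\[
u'_i=\beta_i+\zeta_i\sqrt{1-|\beta_i|^2}\;m_i .
\]
Here the $\zeta_i$ are uniform signs. The two ends of an edge of $M$ receive the
same sign, and the signs are otherwise independent.

Each $u'_i$ is a unit vector with mean $\beta_i$, given $M$. For $e=ij\notin M$,
the vectors $u'_i$ and $u'_j$ are independent given $M$. Writing
$\omega=\sqrt{(1-|\beta_i|^2)(1-|\beta_j|^2)}$, we obtain
\[
\E[u_i'^\T J_eu'_j]\ge
\theta_e\bigl(\beta_i^\T O_e\beta_j+\phi(z_e)\,\omega\bigr)
+\sum_a\mu_{e,a}\,\beta_i^\T N_{e,a}\beta_j .
\]
We bound the terms separately. For $N\in\cO\cup\cN$, Lemma~\ref{lem:bloch} and
\eqref{eq:beta} give
\begin{equation}\label{eq:unmatched}
\beta_i^\T N\beta_j=\ell_i\ell_j\,b_i^\T Nb_j\ge-\tfrac19\bigl(1-x_e(N)\bigr)^2 .
\end{equation}
For $N\in\cN$ we have $x_e(N)\le0$, so the right-hand side is $\Lambda(x_e(N))$.

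Now let $\theta_e>0$ and $x=x_e(O_e)$, so that $\phi(z_e)=\phi(x)$. By
\eqref{eq:beta} and Lemma~\ref{lem:bloch},
\[
\Delta:=|\beta_i-O_e\beta_j|=|\beta(b_i)-\beta(O_eb_j)|\le\tfrac23(1-x).
\]
The function $\sqrt{1-s^2}$ is $\frac2{\sqrt5}$-Lipschitz on $[0,\frac23]$.
Therefore
\begin{equation}\label{eq:matched}
\begin{aligned}
\beta_i^\T O_e\beta_j+\omega
&=1-\tfrac12\Delta^2
-\tfrac12\Bigl(\sqrt{1-|\beta_i|^2}-\sqrt{1-|\beta_j|^2}\Bigr)^2\\
&\ge1-\tfrac9{10}\Delta^2\ge1-\tfrac25(1-x)^2 .
\end{aligned}
\end{equation}
Adding \eqref{eq:unmatched} for $N=O_e$ and \eqref{eq:matched}, with weights
$1-\phi(x)$ and $\phi(x)$, gives
$\beta_i^\T O_e\beta_j+\phi(x)\,\omega\ge\Lambda(x)$.
\end{proof}

For $\alpha=\frac12$, Theorem~\ref{thm:reduction} asks for $f(x)\ge x$. Neither
$\Gamma$ nor $\Lambda$ has this property, but each absorbs the deficit of the
other.

\begin{lemma}\label{lem:absorb}
For $-1\le x\le1$, we have $2\Gamma(x)+\Lambda(x)\ge3x$.
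\end{lemma}

\begin{proof}
Put $R(x)=2\Gamma(x)+\Lambda(x)-3x$.

\medskip
\noindent\textbf{Case 1: $x\le\frac3{14}$.} Here $\phi(x)=0$, and
\[
R(x)\ge0.464-1.768\,x-\tfrac19(1-x)^2 .
\]
This function is concave. It exceeds $1.7$ at $x=-1$ and $0.016$ at
$x=\frac3{14}$.

\medskip
\noindent\textbf{Case 2: $\frac3{14}\le x\le\frac{11}{14}$.} Here
$\phi(x)=\frac74x-\frac38$, and
\[
R(x)\ge(0.089-0.018\,x)-\frac{(1-x)^2+182\,x(1-x)^2}{360}.
\]
If $x\le\frac12$, the first term is at least $0.08$. The fraction is less than
$0.078$, because $x(1-x)^2\le\frac4{27}$. If $x\ge\frac12$, the first term is at
least $0.071$. The fraction is less than $0.064$, because $(1-x)^2\le\frac14$
and $x(1-x)^2\le\frac18$.

\medskip
\noindent\textbf{Case 3: $x\ge\frac{11}{14}$.} Here $\phi(x)=1$, and the second
line in the definition of $\Gamma$ gives
\[
R(x)\ge(1-x)\Bigl(\frac13-\frac25(1-x)\Bigr)\ge0 .\qedhere
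\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:main}}}]
Solve the program (R1)--(R3). With probability $\frac23$, return the state given
by the Gaussian rounding. With probability $\frac13$, return the pure product
state whose Bloch vectors are the $u'_i$ of Lemma~\ref{lem:matching}. All steps
take polynomial time.

By Lemmas~\ref{lem:mean} and~\ref{lem:matching}, the mean Bloch vectors are
\[
\bar b_i=\tfrac23\Psi(b_i)+\tfrac13\beta(b_i)=\tfrac12b_i .
\]
By Lemmas~\ref{lem:gauss} and~\ref{lem:matching}, every edge $e=ij$ satisfies
$\langle J_e,\bar T_{ij}\rangle\ge A_e(f)$ with
$f=\frac23\Gamma+\frac13\Lambda$. Lemma~\ref{lem:absorb} gives $f(x)\ge x$.
Theorem~\ref{thm:reduction} with $\alpha=\frac12$ now yields
$\E\tr(H\tau)\ge\frac12\lmax(H)$.

Finally, let $H=\Pi_O$ on two qubits, where $O\in\cO$. Then $\lmax(H)=1$, while
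a product state with Bloch vectors $b,b'$ has energy
$\frac14(1+b^\T Ob')\le\frac12$. So the constant cannot be increased.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:pairs}}}]
Let $\alpha=0.545$. We again use the Gaussian rounding with probability
$\frac23$, and we change the second procedure. By Lemma~\ref{lem:mean},
\[
3\alpha\,b_i-2\Psi(b_i)=\ell_ib_i
\qquad\text{for some }\ell_i\in[0.635,\,0.787].
\]
Sample a matching $M$ with $\Pr[e\in M]=z_e$, which (R3) allows. Give each
unmatched vertex $i$ the one-qubit state with Bloch vector $\ell_ib_i$. Give
each edge $e=ij\in M$ with $\ell_i\ge\ell_j$ the state
\[
\tau_e=\ell_j\,\rho_e+(\ell_i-\ell_j)\,\rho(b_i,0,0)+(1-\ell_i)\,\Pi_{O_e},
\]
and use the symmetric definition if $\ell_i<\ell_j$. This is a convex
combination of states. Its Bloch vectors are $\ell_ib_i$ and $\ell_jb_j$, and
its correlation matrix is
\[
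C_e=\min\{\ell_i,\ell_j\}\,T_{ij}+\bigl(1-\max\{\ell_i,\ell_j\}\bigr)O_e .
\]
The second procedure returns the tensor product of these states. The mixture of
the two procedures then has $\bar b_i=\alpha b_i$.

Fix $e=ij$, and let $N$ be one of the matrices $O_e,N_{e,a}$. If $e\notin M$,
the correlation matrix on $e$ is $\ell_i\ell_jb_ib_j^\T$. By
Lemma~\ref{lem:bloch} and $0.787^2/4<0.155$,
\begin{equation}\label{eq:pairs-unmatched}
\ell_i\ell_j\,b_i^\T Nb_j\ge-0.155\bigl(1-x_e(N)\bigr)^2 .
\end{equation}
If $e\in M$, then $\theta_e>0$ and $x=x_e(O_e)=z_e>0$, and
\begin{equation}\label{eq:pairs-matched}
\langle O_e,C_e\rangle\ge0.635(1+2x)+3\cdot0.213=1.274+1.27\,x .
\end{equation}
In this case $\langle N_{e,a},O_e\rangle=1$, so \eqref{eq:tetra} and
\eqref{eq:flip} give
\[
2\langle N_{e,a},T_{ij}\rangle
=\langle O_e,T_{ij}\rangle+\langle2N_{e,a}-O_e,T_{ij}\rangle\ge2x>0 .
\]
Thus $\langle N_{e,a},C_e\rangle\ge0$, and the lower bound in
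\eqref{eq:pairs-unmatched} for $N_{e,a}$ holds on matched edges as well.

Recall that $x_e(N_{e,a})\le0$. Averaging over $M$ and using
\eqref{eq:pairs-unmatched} and \eqref{eq:pairs-matched}, we see that the mean
correlation matrix of the second procedure has inner product at least
$A_e(\Lambda')$ with $J_e$, where
\[
\Lambda'(x)=x^+(1.274+1.27\,x)-0.155\,(1-x^+)(1-x)^2 .
\]
By Lemma~\ref{lem:gauss} and Theorem~\ref{thm:reduction}, it remains to prove
that
\[
R'(x):=2(0.232+0.616\,x)+\Lambda'(x)-(0.27+3.27\,x)\ge0
\qquad(-1\le x\le1).
\]
For $x\le0$ we have $R'(x)=0.194-2.038\,x-0.155(1-x)^2$. This is concave and is
positive at $x=-1$ and at $x=0$. For $x\ge0$,
\[
R'(x)=0.039-0.299\,x+0.805\,x^2+0.155\,x^3 .
\]
This is positive, since $0.299^2<4\cdot0.039\cdot0.805$. Hence
$\E\tr(H\tau)\ge0.545\,\lmax(H)$.
\end{proof}

\begin{remark}
The odd-set inequalities cannot be dropped from the proof of
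Theorem~\ref{thm:main}. On a triangle, the vector $z=(\frac12,\frac12,\frac12)$
satisfies every star inequality and is fixed by $\phi$, but it is not the vector
of marginals of any random matching. Lemma~\ref{lem:packet} shows that no
quantum state gives rise to such a vector.
\end{remark}

\end{document}
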